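\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\de}{\mathop{}\!\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wass}{\mathscr W}
\newcommand{\prok}{\mathscr P}
\newcommand{\fld}{\mathcal E}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]

\title[Dobrushin's estimate for topological interactions]
{Dobrushin's estimate for topological interactions and the critical exponent $4/3$}
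\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the topological Cucker--Smale model we prove that the Wasserstein
distance between the empirical measure and the mean-field solution is
bounded linearly by its initial value. The known bound had exponent $1/2$
and required a bounded density. We only require a compactly supported
density in $L^{4/3}$ (in $L^p$ with $p>4/3$ in the plane). In dimension one
this is sharp: for every $p<4/3$ the mean-field limit itself fails for some
datum in $L^p$. In every dimension it fails for some absolutely continuous
datum.
\end{abstract}

\maketitle

\section{Introduction}

When $N$ particles interact through forces of order $1/N$, their empirical
measure is expected to follow, for large $N$, a kinetic equation of Vlasov
type. For Lipschitz pair forces this is classical \cite{BH,Dob}. Dobrushin's
estimate gives the result its best form: on bounded time intervals, the
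Wasserstein distance between the empirical measure and the kinetic solution
is at most a constant times its initial value. The same linear bound is known
for some discontinuous pair forces, if the limit has a bounded density. See
\cite{Hauray} for the one-dimensional Vlasov--Poisson equation and
\cite{CCHS} for agents with sharp sensitivity regions.

In alignment models such as that of Cucker and Smale \cite{CS}, observations
of starling flocks \cite{Bal} suggest weighting a neighbor by its place in
the list of distances, rather than by the distance itself. The resulting
``topological'' force is discontinuous and is not a sum of pair forces.
Haskovec \cite{Has} derived the kinetic equation for a smoothed version of
the model. Stochastic models with jumps are treated in \cite{DP,DPR}.

For the deterministic model without smoothing, the mean-field limit is due to
Benedetto, Caglioti and Rossi \cite{BCR}. Propagation of chaos and the
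monokinetic description were then obtained by Benedetto, Paul and Rossi
\cite{BPR}. The estimate in \cite{BCR} loses a square root with respect to
Dobrushin's, and needs a bounded density. Here we remove the loss, and we
study how far the boundedness can be relaxed.

\medskip

We now describe the model. Let $K\colon[0,1]\to[0,\infty)$ be Lipschitz, not
necessarily monotone, and let $\gamma=\int_0^1K$. For a probability measure
$f$ on $\R^d\times\R^d$, let $Sf$ be its spatial marginal. Write
$M[\rho](x,r)=\rho(B_r(x))$, where $B_r(x)$ is the closed ball, and set
\[
W[f](x,v)=\int K\bigl(M[Sf](x,|x-y|)\bigr)(w-v)\de f(y,w).
\]
The agents obey
\begin{equation}\label{eq:agents}
\dot X_i^N=V_i^N,\qquad \dot V_i^N=W[\mu^N_t](X_i^N,V_i^N),\qquad
\mu_t^N=\frac1N\sum_{j=1}^N\delta_{(X_j^N,V_j^N)},
\end{equation}
where ties between distances are resolved as in Section \ref{sec:agents}.
The mean-field equation is
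\begin{equation}\label{eq:mf}
\partial_tf_t+v\cdot\nabla_xf_t+\nabla_v\cdot(W[f_t]f_t)=0.
\end{equation}
As in \cite{BCR}, a weak solution is the push-forward of $f_0$ along integral
curves of $(v,W[f_t])$. We consider solutions whose supports are bounded on
bounded time intervals.

Let $\wass$ be the $1$-Wasserstein distance. The main theorem of \cite{BCR}
states that, for decreasing $K$, compactly supported $f_0\in L^\infty$ and
almost every initial configuration,
\begin{equation}\label{eq:old}
\wass(f_t,\mu_t^N)\le C\max\Bigl\{\wass(f_0,\mu_0^N),
\sqrt{\wass(f_0,\mu_0^N)}\Bigr\},\qquad t\le T.
\end{equation}
For compactly supported data we prove the following.

\smallskip\noindent
[Thm.~\ref{thm:wp}] Equation \eqref{eq:mf} has a unique global weak solution
if $f_0\in L^{4/3}$.

\smallskip\noindent
[Thm.~\ref{thm:main}] If $f_0\in L^p$ with $p\ge4/3$, and $p>4/3$ when $d=2$,
then for every initial configuration
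\begin{equation}\label{eq:new}
\wass(f_t,\mu_t^N)\le C\,\wass(f_0,\mu_0^N),\qquad t\le T.
\end{equation}
In the Prokhorov distance the linear bound holds for $f_0\in L^{4/3}$ in
every dimension.

\smallskip\noindent
[Thm.~\ref{thm:chaos}] For independent initial data with law
$f_0\in L^{4/3}$, the largest distance between an agent and its mean-field
characteristic has expectation $O(N^{-1/2})$.

\smallskip\noindent
[Thm.~\ref{thm:fail}] If $p<4d/(4d-1)$, the mean-field limit fails for some
$f_0\in L^p$ and some nonincreasing Lipschitz $K$.

\smallskip
The rates in Theorems \ref{thm:main} and \ref{thm:chaos} are optimal. The
exponent $4/3$ is optimal for $d=1$, so it is the least exponent that works
in all dimensions. We do not determine the threshold in a fixed dimension
$d\ge2$, which lies between $4d/(4d-1)$ and $4/3$. We also leave open
\eqref{eq:new} for $(d,p)=(2,4/3)$, where we obtain \eqref{eq:old}.

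The loss in \eqref{eq:old} comes from estimating the error in the ranks
uniformly. We estimate it on average, by counting the pairs of agents that
are almost equidistant from a third one. Following the idea used for pair
forces in \cite{Hauray,CCHS}, each such near tie is charged to the most
displaced agent involved. Near ties need to be rare only after integration in
time. We deduce this from the dispersion of the kinetic flow, which is where
$4/3$ appears.

Section \ref{sec:ranks} contains the estimates on ranks. Section
\ref{sec:agents} defines the agent dynamics for all data, and Section
\ref{sec:mf} solves \eqref{eq:mf}. The limit is proved in Section
\ref{sec:limit} and the counterexample is built in Section \ref{sec:fail}.
The Appendix treats discontinuous $K$ for bounded $f_0$.

\section{Distances and ranks}\label{sec:ranks}

We write $z=(x,v)$, $|z|=|x|+|v|$ and $B_R=B_R(0)$, and $p'$ is the exponent
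conjugate to $p$. We fix $T>0$ and $R\ge1$. Initial data are supported in
$B_R\times B_R$. Unless stated otherwise, the positive constants $c,C$ depend
only on $d,K,R,T,p$ and $\|f_0\|_p$.

The Wasserstein and Prokhorov distances are
\[
\wass(f,\mu)=\inf\E|Z-Z'|,\qquad
\prok(f,\mu)=\inf\{\delta:\PP(|Z-Z'|>\delta)\le\delta\},
\]
where both infima also run over the pairs $(Z,Z')$ with marginals $f$ and
$\mu$. On a set of diameter $L$ we have
\begin{equation}\label{eq:PW}
\prok^2\le\wass\le(1+L)\prok .
\end{equation}
If $f\in L^{4/3}$, a union of $N$ balls of radius $\varrho$ has mass at most
$C\|f\|_{4/3}(N\varrho^{2d})^{1/4}$, which is below $1/2$ for
$\varrho=cN^{-1/(2d)}$. So every probability measure $\mu^N$ carried by $N$
points satisfies
\begin{equation}\label{eq:lower}
\min\{\wass(f,\mu^N),\prok(f,\mu^N)\}\ge cN^{-1/(2d)},
\end{equation}
with $c$ depending on $d$ and $\|f\|_{4/3}$.

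Let $(\Omega,\PP)$ be a probability space. We denote its points by $a,b,c$,
written as subscripts of random variables, and $\E_{b,c}$ is integration over
independent $b$ and $c$. A \emph{rank} of a real random variable $r$ is a
random variable $u$ such that
\[
\PP(r<r_b)\le u_b\le\PP(r\le r_b)\qquad\text{for all }b .
\]
Note that $u_b<u_c$ implies $r_b\le r_c$. If the law of $r$ has no atoms, the
rank is unique and uniformly distributed on $[0,1]$.

\begin{lemma}\label{lem:rank}
Let $u,u'$ be ranks of $r,r'$, and let $|r-r'|\le e$ for a random variable
$e$. Set $\chi_{bc}=\one\{|r_b-r_c|\le e_b+e_c\}$.
\begin{enumerate}[i)]
\item For every $b$, $|u_b-u_b'|\le\E_c\chi_{bc}$.
\item If $u$ and $u'$ are uniform on $[0,1]$ and $w$ is a bounded random
vector, then
\[
\bigl|\E[(K(u)-K(u'))w]\bigr|\le\Lip(K)\,\E_{b,c}[|w_b-w_c|\chi_{bc}].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u_b-u_b'\le\PP_c(r_c\le r_b,\ r_c'\ge r_b')$, and $\chi_{bc}=1$ on
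this event. Exchanging $r$ and $r'$ in the event gives the other half of
\emph{i)}.

For \emph{ii)}, draw independent points $b_1,\dots,b_n$. Let $\sigma(j)$ and
$\sigma'(j)$ be the places of $b_j$ when the sample is sorted by $u$ and by
$u'$. One passes from the first order to the second by exchanges of adjacent
elements, in which each inverted pair is exchanged exactly once. Inverted
pairs have $\chi=1$. Exchanging $b_j$ and $b_l$ changes
$n^{-1}\sum_iK(\sigma(i)/n)w_{b_i}$ by at most
$n^{-2}\Lip(K)|w_{b_j}-w_{b_l}|$. Hence
\[
\Bigl|\frac1n\sum_j\Bigl(K\bigl(\tfrac{\sigma(j)}n\bigr)
-K\bigl(\tfrac{\sigma'(j)}n\bigr)\Bigr)w_{b_j}\Bigr|
\le\frac{\Lip(K)}{n^2}\sum_{j<l}|w_{b_j}-w_{b_l}|\chi_{b_jb_l}.
\]
By the Glivenko--Cantelli theorem, $\max_j|\sigma(j)/n-u_{b_j}|\to0$ almost
surely, and likewise for $\sigma'$ and $u'$. We take expectations and let
$n\to\infty$.
\end{proof}

For a measure $\rho$ on $\R^d$, near ties are measured by
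\[
\omega_{\rho,x}(\delta)=\iint\one\bigl\{\bigl||y-x|-|y'-x|\bigr|\le\delta\bigr\}
\de\rho(y)\de\rho(y'),\qquad
\Lambda(\rho)=\sup_{x,\,\delta>0}\frac{\omega_{\rho,x}(\delta)}\delta .
\]
Since $\omega_{\rho,x'}(\delta)\le\omega_{\rho,x}(\delta+2|x-x'|)$, the
supremum may be restricted to a countable dense set of centers. Suppose that
$\rho$ is absolutely continuous. Then $\omega_{\rho,x}(\delta)\to0$ as
$\delta\to0$, locally uniformly in $x$. Moreover, if $A_{\rho,x}$ is the
density of the image of $\rho$ under $y\mapsto|y-x|$, then
\begin{equation}\label{eq:A}
\omega_{\rho,x}(\delta)\le2\delta\|A_{\rho,x}\|_2^2 .
\end{equation}
We shall use repeatedly that any sphere meets a ball of radius $\varrho$ in a
set of area at most $C\varrho^{d-1}$. In particular $\Lambda(\rho)$ is finite
for bounded, compactly supported $\rho$.

\begin{lemma}\label{lem:force}
Let $Z=(X,V)$ and $Z'=(X',V')$ be random variables with $|V|,|V'|\le R$ and
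$\PP(|Z-Z'|>\delta)\le\eps$, and let $f$ be the law of $Z$. Let
$|(x,v)-(x',v')|\le\delta$ and $|v'|\le R$, and let $u'$ be a rank of
$|X'-x'|$. Then
\[
\bigl|W[f](x,v)-\E[K(u')(V'-v')]\bigr|
\le C\bigl(\delta+\eps+\omega_{Sf,x}(4\delta)\bigr).
\]
In particular the left side is at most $C(1+\Lambda(Sf))\delta+C\eps$.
\end{lemma}

\begin{proof}
The variable $u=M[Sf](x,|X-x|)$ is a rank of $|X-x|$. Lemma
\ref{lem:rank}~\emph{i)}, with $e=|x-x'|+|X-X'|$, gives
$\E|u-u'|\le\omega_{Sf,x}(4\delta)+2\eps$. The difference to be estimated is
the expectation of $K(u)(V-V'-v+v')+(K(u)-K(u'))(V'-v')$.
\end{proof}

In $\omega_{\rho,x}$ the observer is fixed. We also need to count near ties
when one of the two observed agents is fixed. For $d\ge2$ and
$\vartheta\in S^{d-1}$, let $\mathcal R\rho(\vartheta,s)$ be the integral of
$\rho$ over the hyperplane $\{x\cdot\vartheta=s\}$. By a theorem of Oberlin
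and Stein \cite{OS}, if $1<q<\infty$ and $l'=dq'$, then
\begin{equation}\label{eq:OS}
\Bigl(\int_{S^{d-1}}\|\mathcal R\rho(\vartheta,\cdot)\|_{L^q(\R)}^{l'}
\de\vartheta\Bigr)^{1/l'}\le C_{d,q}\|\rho\|_l .
\end{equation}

\begin{lemma}\label{lem:bisector}
Let $d\ge2$ and $d/(d-1)<r<\infty$. Let $0\le\rho\in L^r$ be supported in
$B_L$, and let $y_0\in B_L$. Then
\[
\iint\one\bigl\{\bigl||x-y_0|-|x-y|\bigr|\le\delta\bigr\}\rho(x)\rho(y)
\de x\de y\le C_{d,r,L}\,\delta\|\rho\|_r^2 .
\]
\end{lemma}

\begin{proof}
Translate $y_0$ to the origin and write $y=s\vartheta$. Multiplying the
constraint by $|x|+|x-y|\le4L$, we get $|x\cdot\vartheta-s/2|\le2L\delta/s$.
Let $m_\vartheta$ be the Hardy--Littlewood maximal function of
$\mathcal R\rho(\vartheta,\cdot)$. The integral is at most
\begin{multline*}
C\delta\int_{S^{d-1}}\int_0^{2L}\rho(s\vartheta)\,m_\vartheta(s/2)\,s^{d-2}
\de s\de\vartheta\\
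\le C\delta\|\rho\|_r\Bigl(\int_{S^{d-1}}\int_0^{2L}
m_\vartheta(s/2)^{r'}s^{d-1-r'}\de s\de\vartheta\Bigr)^{1/r'} .
\end{multline*}
Here $d-1-r'>-1$. So, for $q$ large, H\"older's inequality and the maximal
theorem bound the inner integral by
$C\|\mathcal R\rho(\vartheta,\cdot)\|_q^{r'}$. We conclude by \eqref{eq:OS},
since $l'=dq'>r'$ and $l<r$.
\end{proof}

\section{Agent dynamics}\label{sec:agents}

In \cite{BCR}, system \eqref{eq:agents} is solved for almost all data. To
cover all of them we use a differential inclusion, as is done for pair forces
in \cite{Hauray,CCHS}.

\begin{Definition}\label{def:sol}
A permutation $\sigma$ of $\{1,\dots,N\}$ is an \emph{ordering for agent $i$}
if $|X_j^N-X_i^N|<|X_l^N-X_i^N|$ implies $\sigma(j)<\sigma(l)$. A
\emph{solution} of \eqref{eq:agents} is a locally absolutely continuous curve
$Z_i^N=(X_i^N,V_i^N)$, $i=1,\dots,N$, such that, for almost all $t$ and all
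$i$, $\dot X_i^N=V_i^N$ and
\[
\dot V_i^N\in\operatorname{conv}\Bigl\{\frac1N\sum_j
K\Bigl(\frac{\sigma(j)}N\Bigr)(V_j^N-V_i^N):\
\sigma\text{ is an ordering for }i\Bigr\}.
\]
\end{Definition}

In the absence of ties this is exactly \eqref{eq:agents}. The trajectories of
\cite{BCR} have ties only at isolated times, so they are solutions in this
sense. Solutions need not be unique, and our estimates apply to all of them.

\begin{Proposition}\label{prop:agents}
Every initial configuration has a global solution. If it lies in
$B_R\times B_R$, every solution satisfies $|V_i^N(t)|\le R$ and
$|X_i^N(t)|\le R(1+t)$.
\end{Proposition}

\begin{proof}
An ordering at a configuration close enough to a given one is also an
ordering at the given one. So the right side of the inclusion is upper
semicontinuous. It has nonempty compact convex values and linear growth, and
such inclusions have global solutions \cite[\S7]{Fil}. Since $K\ge0$, we have
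$V_i^N\cdot\dot V_i^N\le0$ whenever $|V_i^N|$ is maximal. Hence
$\max_i|V_i^N|$ does not increase.
\end{proof}

With the uniform probability on the indices, $j\mapsto\sigma(j)/N$ is a rank
of $j\mapsto|X_j^N-X_i^N|$. If we add an independent variable $\zeta$,
uniform on $[0,1]$, then
\begin{equation}\label{eq:unif}
u'=(\sigma(j)-\zeta)/N
\end{equation}
is a uniformly distributed rank. We shall estimate the acceleration for one
ordering at a time. The bounds do not depend on the ordering, so they pass to
the convex hull.

\section{The mean-field equation in $L^{4/3}$}\label{sec:mf}

If $Sf$ is absolutely continuous, ranks are uniform, and therefore
\[
W[f](x,v)=\fld[f](x)-\gamma v,\qquad \fld[f](x):=W[f](x,0).
\]
Also $|\fld[f]|\le\gamma R$ if the velocities are bounded by $R$.

Let $I=[t_0,t_1]\subset[0,T]$. We call a measurable field
$\fld\colon I\times\R^d\to\R^d$ \emph{admissible} if
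\[
|\fld|\le\gamma R,\qquad\int_I(1+\gamma+\Lip\fld_t)\de t\le\frac15 .
\]
Let $Z_t=(X_t,V_t)$ be the flow of $\dot x=v$, $\dot v=\fld_t(x)-\gamma v$,
starting at time $t_0$. It preserves the bound $|v|\le R$ and multiplies
volumes by $\e^{-d\gamma(t-t_0)}$. Let $Y$ be the difference of the positions
of two trajectories. Gronwall's lemma and $\e^{1/5}-1<1/4$ give
\begin{equation}\label{eq:straight}
|\dot Y(t)-\dot Y(s)|\le\tfrac14\bigl(|Y(s)|+|\dot Y(s)|\bigr),
\qquad s,t\in I.
\end{equation}

The next lemma adapts the kinetic Strichartz estimates of Castella and
Perthame \cite{CP}. The use of dispersion along almost straight
characteristics goes back to \cite{BD}. What matters here is that the
distances from an arbitrary moving center satisfy the one-dimensional
estimate, whatever $d$ is.

\begin{lemma}\label{lem:strichartz}
Let $\fld$ be admissible on $I$. Let $g\ge0$ be supported in
$Q=B_{R(1+t_0)}\times B_R$, and let $g_t$ be its push-forward by $Z_t$. Then
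\begin{align}
\int_I\Lambda(Sg_t)\de t&\le C|I|^{1/2}\|g\|_{4/3}^2,\label{eq:S1}\\
\int_I\|Sg_t\|_r^2\de t&\le C_r|I|^{1-d/r'}\|g\|_{(2r')'}^2
\qquad\text{if }d<r'<\infty.\label{eq:S2}
\end{align}
\end{lemma}

\begin{proof}
Fix $s\ne t$ and use $(y,w)=Z_s(z)$ as variables. By \eqref{eq:straight}, for
fixed $y$ the map $w\mapsto X_t$ multiplies distances by at least
$\frac34|t-s|$. It sends $B_R$ into $B_{R|t-s|}(y)$. Thus, for
$H_1,H_2\ge0$,
\[
\int_QH_1(X_s)H_2(X_t)\de z\le\frac C{|t-s|^d}
\int_{B_{R(1+T)}}H_1(y)\int_{B_{R|t-s|}(y)}H_2(y')\de y'\de y .
\]
Let either $\varphi_t=X_t$ and $n=d$, or $\varphi_t=|X_t-x(t)|$ and $n=1$,
where $x(\cdot)$ is any measurable function. In the second case we use the
bound on the area of a sphere inside a ball. In both cases we obtain
\[
\int_QH_1(\varphi_s)H_2(\varphi_t)\de z
\le C|t-s|^{-n}\|H_1\|_{L^1(\R^n)}\|H_2\|_{L^1(\R^n)} .
\]
Let $r'>n$ and $h\ge0$, and set $G=\int_Ih_t(\varphi_t)\de t$. By the
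inequalities of Minkowski and Young,
\begin{align*}
\|G\|_{L^{2r'}(Q)}^2
&\le\iint_{I^2}\|h_s(\varphi_s)h_t(\varphi_t)\|_{L^{r'}(Q)}\de s\de t\\
&\le C\iint_{I^2}\frac{\|h_s\|_{r'}\|h_t\|_{r'}}{|t-s|^{n/r'}}\de s\de t
\le C_r|I|^{1-n/r'}\int_I\|h_t\|_{r'}^2\de t .
\end{align*}
Let $A_t$ be the density of the image of $g$ under $\varphi_t$. Since
$\int_I\int A_th_t=\int gG$, duality gives
\[
\int_I\|A_t\|_r^2\de t\le C_r|I|^{1-n/r'}\|g\|_{(2r')'}^2 .
\]
In the first case this is \eqref{eq:S2}. In the second, take $r=2$ and let
$x(t)$ maximize $\|A_{Sg_t,x}\|_2$ among the first $j$ points of a dense
sequence. Then \eqref{eq:S1} follows from \eqref{eq:A} and monotone
convergence as $j\to\infty$.
\end{proof}

\begin{Theorem}\label{thm:wp}
Let $f_0\in L^p$, $p\ge4/3$, be a probability density supported in
$B_R\times B_R$. Then \eqref{eq:mf} has a unique global weak solution, and
\[
\supp f_t\subset B_{R(1+t)}\times B_R,\qquad
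\|f_t\|_p=\e^{d\gamma t/p'}\|f_0\|_p .
\]
There is $\tau\ge c$ such that, on every interval $I\subset[0,T]$ with
$|I|\le\tau$, the field $\fld[f_t]$ is admissible and
\begin{equation}\label{eq:Lambda}
\int_I\Lambda(Sf_t)\de t\le C|I|^{1/2}.
\end{equation}
\end{Theorem}

\begin{proof}
Let $g$ be a probability density supported in $B_{R(1+t_0)}\times B_R$, with
$\|g\|_{4/3}\le\e^{d\gamma t_0/4}\|f_0\|_{4/3}$. On a short interval $I$
starting at $t_0$, the admissible fields form a nonempty complete metric
space for the distance $\int_I\|\fld_t-\fld_t'\|_\infty\de t$. We send $\fld$
to the field $\fld[g_t]$, where $g_t$ is the push-forward of $g$ by the flow
of $\fld$.

Lemma \ref{lem:force} with $Z'=Z$ gives
$\Lip\fld[g_t]\le C(1+\Lambda(Sg_t))$. By \eqref{eq:S1}, the new field is
admissible if $|I|$ is small. The flows of two admissible fields differ by at
most $\delta=2\int_I\|\fld_t-\fld_t'\|_\infty\de t$. So the same lemma gives
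\[
\int_I\|\fld[g_t]-\fld[g_t']\|_\infty\de t
\le C\delta\int_I(1+\Lambda(Sg_t))\de t\le C|I|^{1/2}\delta .
\]
The map is therefore a contraction for $|I|\le\tau$, with $\tau$ independent
of $t_0\le T$. The assumptions on $g$ are propagated by the flow, so
iteration gives a solution on $[0,T]$ with the stated support and norm. An
interval of length at most $\tau$ is covered by two steps of the iteration.
This gives \eqref{eq:Lambda} and, after decreasing $\tau$, admissibility.

Let $Z_t$ be the characteristics of this solution and $Z_t'$ those of another
weak solution with the same datum. Let $\delta(t)$ be the $f_0$-essential
supremum of $|Z_t-Z_t'|$. Lemma \ref{lem:force}, with a larger $R$ if needed,
gives $\delta(t)\le C\int_0^t(1+\Lambda(Sf_s))\delta(s)\de s$. Hence
$\delta=0$.
\end{proof}

\section{The mean-field limit}\label{sec:limit}

Let $f_t$ be the solution given by Theorem \ref{thm:wp}. We label its
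characteristics $Z_a(t)=(X_a(t),V_a(t))$ by the points of a probability space
on which $Z_a(0)\in B_R\times B_R$ has law $f_0$. For $I\subset[0,T]$ with
$|I|\le\tau$, set
\[
G_{abc}=|X_b-X_a|-|X_c-X_a|,\qquad
J_{abc}(\delta)=\int_I|V_b-V_c|\,\one\{|G_{abc}|\le\delta\}\de t .
\]

\begin{Proposition}\label{prop:ties}
Let $p\ge4/3$, and $p>4/3$ if $d=2$. There is $\theta=\theta(d,p)>0$ such
that, for all $\delta\ge0$,
\[
\sup_a\E_{b,c}J_{abc}(\delta)+\sup_b\E_{a,c}J_{abc}(\delta)
\le C|I|^\theta\delta .
\]
\end{Proposition}

\begin{proof}
We may assume $p<\infty$ and $\delta>0$. Write $\rho_t=Sf_t$. The first term
is at most $2R\delta\int_I\Lambda(\rho_t)\de t$, and \eqref{eq:Lambda}
applies. We now fix $b$.

\emph{Case $d\ge2$.} By hypothesis $\kappa=p(2d-1)/(2d)>1$. Choose
$1<r<d/(d-1)$ with $\kappa r>d/(d-1)$. Then $r'>d$ and $\kappa(2r')'<p$.
Jensen's inequality gives $\rho_t^\kappa\le C\int f_t^\kappa\de v$. Up to a
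bounded factor, $f_t^\kappa$ is the push-forward of $f_{t_0}^\kappa$. So
\eqref{eq:S2}, with $g=f_{t_0}^\kappa$, yields
$\int_I\|\rho_t\|_{\kappa r}^{2\kappa}\de t\le C$. By Lemma
\ref{lem:bisector} and H\"older's inequality,
\[
\E_{a,c}J_{abc}(\delta)\le C\delta\int_I\|\rho_t\|_{\kappa r}^2\de t
\le C|I|^{1-1/\kappa}\delta .
\]

\emph{Case $d=1$.} Now $|G_{abc}|=\min\{|X_b+X_c-2X_a|,\,|X_c-X_b|\}$. By the
Cauchy--Schwarz inequality,
\[
\PP_{a,c}(|X_b+X_c-2X_a|\le\delta)\le C\delta\|\rho_t\|_2^2 .
\]
By \eqref{eq:S2}, the time integral of this is at most $C|I|^{1/2}\delta$.
With $Y=X_c-X_b$, it remains to bound the mean over $c$ of
\[
j_c=\int_I|\dot Y|\,\one\{|Y|\le\delta\}\de t .
\]
If $|Y(s)|\le\delta<|\dot Y(s)|$ for some $s\in I$, then $Y$ is monotone on
$I$ by \eqref{eq:straight}, and $j_c\le2\delta$. Otherwise
$j_c\le\delta|I|\le\delta$. Moreover $j_c=0$ unless
$|Y(t_0)|\le\delta+2R|I|$. Since $\|\rho_{t_0}\|_{4/3}\le C$, we get
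$\E_cj_c\le C\delta(\delta+|I|)^{1/4}$. This is at most $C|I|^{1/8}\delta$
when $\delta\le|I|^{1/2}$. When $\delta>|I|^{1/2}$ we use instead
$j_c\le2R|I|\le2R|I|^{1/2}\delta$.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $f_0\in L^p$, $p\ge4/3$, be a probability density, and let $\mu_t^N$ be
the empirical measure of any solution of \eqref{eq:agents}. Assume that $f_0$
and $\mu_0^N$ are supported in $B_R\times B_R$. Then, for $0\le t\le T$:
\begin{enumerate}[i)]
\item $\wass(f_t,\mu_t^N)\le C\,\wass(f_0,\mu_0^N)$, provided
$(d,p)\ne(2,4/3)$;
\item $\prok(f_t,\mu_t^N)\le C\,\prok(f_0,\mu_0^N)$.
\end{enumerate}
The constant depends only on $d,K,R,T,p$ and $\|f_0\|_p$.
\end{Theorem}

\begin{proof}
Any coupling of $f_0$ and $\mu_0^N$ can be realized by a point $Z_a(0)$ and a
uniformly distributed index $i_a$. We add to the probability space an
independent uniform variable $\zeta_a$, and we set $Z_a'(t)=Z^N_{i_a}(t)$. At
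each time, $(Z,Z')$ is a coupling of $f_t$ and $\mu_t^N$.

\emph{i)} Start from an optimal coupling. Let $I=[t_0,t_1]$ with
$|I|\le\tau$, and set $D_a=\sup_I|Z_a-Z_a'|$. Fix $a$, a time in $I$ and an
ordering $\sigma$ for agent $i_a$. Let $u$ be the rank of $r_b=|X_b-X_a|$,
and let $u_b'=(\sigma(i_b)-\zeta_b)/N$, which is a uniform rank of
$r_b'=|X_b'-X_a'|$. The two accelerations are
\[
\E_b[K(u_b)(V_b-V_a)]\qquad\text{and}\qquad
\E_b[K(u_b')(V_b'-V_a')]+O(1/N).
\]
We apply Lemma \ref{lem:rank}~\emph{ii)} with $w_b=V_b-V_a$ and
$e_b=D_a+D_b$. For almost all $t\in I$ this gives
\begin{multline*}
|\dot Z_a-\dot Z_a'|\le C\bigl(D_a+\E D+N^{-1}\bigr)\\
+C\,\E_{b,c}\bigl[|V_b-V_c|\,\one\{|G_{abc}|\le2D_a+D_b+D_c\}\bigr].
\end{multline*}
Since $2D_a+D_b+D_c\le4\max\{D_a,D_b,D_c\}$, the integral of the last term
over $t$ and $a$ is at most
\[
C\,\E_{a,b,c}\bigl[J_{abc}(4D_a)+J_{abc}(4D_b)+J_{abc}(4D_c)\bigr].
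\]
In each summand we integrate first over the two labels that do not appear in
the argument. As $J_{abc}=J_{acb}$, Proposition \ref{prop:ties} bounds the
sum by $C|I|^\theta\E D$. Therefore
\[
\E D\le\E|Z(t_0)-Z'(t_0)|+C(|I|+|I|^\theta)\E D+C|I|/N .
\]
If $|I|$ is below a suitable constant, the middle term is absorbed in the
left side. A bounded number of such steps covers $[0,T]$, so
\[
\E\sup_{t\le T}|Z(t)-Z'(t)|\le C\bigl(\wass(f_0,\mu_0^N)+N^{-1}\bigr).
\]
Finally $N^{-1}\le C\wass(f_0,\mu_0^N)$ by \eqref{eq:lower}.

\emph{ii)} Since $\prok\le1$, we may take $\prok(f_0,\mu_0^N)<\eps<1$. Choose
a coupling for which the set $\{|Z(0)-Z'(0)|\le\eps\}$ has probability at
least $1-\eps$. Let $\delta(t)$ be the supremum of $|Z(t)-Z'(t)|$ over this
set. Lemma \ref{lem:force}, with $u'_b=\sigma(i_b)/N$, gives
\[
\delta(t)\le C\eps+C\int_0^t(1+\Lambda(Sf_s))\delta(s)\de s .
\]
By \eqref{eq:Lambda} and Gronwall's lemma, $\delta(t)\le C\eps$. Hence
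$\prok(f_t,\mu_t^N)\le C\eps$.
\end{proof}

By \eqref{eq:PW}, part \emph{ii)} extends \eqref{eq:old} to all
$f_0\in L^{4/3}$, also for $d=2$. For $d\ge2$ and independent data with law
$f_0$, one has $\E\wass(f_0,\mu_0^N)\le CN^{-1/(2d)}$ \cite{FG}. Part
\emph{i)} and \eqref{eq:lower} then show that $\E\wass(f_t,\mu_t^N)$ is
exactly of order $N^{-1/(2d)}$, whereas \eqref{eq:old} gives $N^{-1/(4d)}$.

For the trajectories we obtain a rate independent of the dimension. We use
the classical coupling of \cite{Szn} and a weighted form of the discrepancy
used in \cite{BCR}. We need the following fact
\cite[Thms.~2.6.7 and 2.14.1]{VW}, which holds because balls form a
Vapnik--Chervonenkis class. If $\nu^N$ is the empirical measure of $N$
independent points with law $f$, and $\psi$ is bounded and measurable, then
\begin{equation}\label{eq:VC}
\E\sup_{x,r}\Bigl|\int_{B_r(x)\times\R^d}\psi\de(\nu^N-f)\Bigr|
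\le C_d\|\psi\|_\infty N^{-1/2}.
\end{equation}

\begin{Theorem}\label{thm:chaos}
Let $f_0\in L^{4/3}$ be a probability density supported in $B_R\times B_R$.
Let $Z_i^N$ be a solution of \eqref{eq:agents} with independent initial data
of law $f_0$, and let $\bar Z_i$ be the characteristics of $f_t$ with the
same data. Then
\[
\E\max_i\sup_{t\le T}|Z_i^N(t)-\bar Z_i(t)|\le CN^{-1/2}.
\]
In particular, the law of any $n$ agents at time $t\le T$ is within
Wasserstein distance $CnN^{-1/2}$ of $f_t^{\otimes n}$.
\end{Theorem}

\begin{proof}
Let $\nu_t$ be the empirical measure of the $\bar Z_j(t)$, and set
\[
\delta(t)=\max_i|Z_i^N-\bar Z_i|,\qquad
\Delta_t=\sup_{x,r}\Bigl|\int_{B_r(x)\times\R^d}(1,w)\de(\nu_t-f_t)(y,w)\Bigr|.
\]
Fix $t$, $i$ and an ordering $\sigma$ for $i$. Put $x=\bar X_i$ and
$r_j=|\bar X_j-x|$. The measures $S\nu_t$ and $Sf_t$ differ by at most
$2\Delta_t$ on every spherical shell. So Lemma \ref{lem:rank}~\emph{i)} gives
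\[
\frac1N\sum_j\Bigl|\frac{\sigma(j)}N-M[S\nu_t](x,r_j)\Bigr|
\le\omega_{S\nu_t,x}(4\delta)\le4\Lambda(Sf_t)\delta+4\Delta_t .
\]
Replacing $M[S\nu_t]$ by $M[Sf_t]$ costs at most $\Delta_t$. The function
$\phi(r)=K(M[Sf_t](x,r))$ is continuous, with variation at most $\Lip(K)$.
Writing $\phi(r)=K(1)-\int\one\{r\le s\}\de\phi(s)$, we find
\[
\Bigl|\int\phi(|y-x|)(w-\bar V_i)\de(\nu_t-f_t)(y,w)\Bigr|\le C\Delta_t .
\]
Together these bounds give
$\delta(t)\le C\int_0^t\bigl((1+\Lambda(Sf_s))\delta(s)+\Delta_s\bigr)\de s$.
Thus $\sup_{t\le T}\delta(t)\le C\int_0^T\Delta_s\de s$, and we conclude by
\eqref{eq:VC}.
\end{proof}

The order $N^{-1/2}$ is attained for $K\equiv1$, where
$V_i^N-\bar V_i=(1-\e^{-t})\int v\de(\mu_0^N-f_0)$.

\section{Failure of the mean-field limit}\label{sec:fail}

Fix $1\le p<4d/(4d-1)$. Choose $\beta\in(0,1/2)$ with $(2d-\beta)p<2d$, and
set
\[
\alpha=2\beta\in(0,1),\qquad k=\frac2{1-\alpha},\qquad m=\frac19 .
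\]
Let $K$ be continuous, equal to $1$ on $[0,m]$, affine on $[m,3m]$ and zero
on $[3m,1]$. Then $\gamma=2m$. In this section the constants $c,C$ depend
only on $d$ and $\beta$.

In our example two singular groups of agents create a repulsive force of size
$|y|^\alpha$ at their midpoint $y=0$. A central group consists of small
clusters, the $n$-th of which almost stops at the midpoint at time $4^{-n}$.
Through alignment, the side on which one cluster leaves decides the side for
the next, larger one. Cascades of interactions accumulating at the initial
time were used by Bressan and Nguyen \cite{BN} for sticky particles.

Write $\check g(z)=g(-z)$. The datum is
\begin{equation}\label{eq:datum}
f_0=mg^C+m(g^A+\check g^A)+3m(g^B+\check g^B),
\end{equation}
and we call the five groups $\mathcal C,\mathcal A_\pm,\mathcal B_\pm$. The
probability density $g^A$ is proportional to $|z-(2e_1,e_1)|^{\beta-2d}$ on
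the ball of radius $1/100$ about $(2e_1,e_1)$, so $g^A\in L^p$. The density
$g^B$ is uniform on the ball of radius $1/100$ about $(3e_1,e_1)$. The
density $g^C$, chosen below, is even and supported in $\{|z|\le1/200\}$. We
shall perturb $f_0$ by adding $\eps e_1$ to the velocities in $\mathcal C$,
with $0<\eps\le1/200$.

Speeds are at most $2$ and accelerations at most $4$. So, up to time
$T_0=10^{-3}$, each group stays within $1/50$ of its initial center in phase
space. During this time $\mathcal B_\pm$ feels only itself. The group
$\mathcal A_\pm$ feels itself with weight $1$, and then $\mathcal B_\pm$. The
group $\mathcal C$ feels itself with weight $1$, and then
$\mathcal A_+\cup\mathcal A_-$.

Accordingly, let $g_t^B$ be the bounded solution of \eqref{eq:mf} with kernel
$3mK(3mu)$ and datum $g^B$. Let $\fld_t^B$ be the field $\fld[g^B_t]$
computed with the kernel $3mK(m+3mu)$. It is Lipschitz in $x$, uniformly for
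$t\le T_0$, by Lemma \ref{lem:force}. Let $g_t^A$ be the evolution of $g^A$
under the mean-field system
\begin{equation}\label{eq:Adyn}
\dot x=v,\qquad\dot v=\fld_t^B(x)+m\int w\de g_t^A-\gamma v ,
\end{equation}
which has Lipschitz coefficients and hence a unique solution. With
$\nu_t=(g_t^A+\check g_t^A)/2$, define
\[
F(t,y)=2m\int\bigl(1-M[S\nu_t](y,|y-x|)\bigr)w\de\nu_t(x,w).
\]
The limit equation for a randomly chosen member $Y$ of $\mathcal C$ will be
\begin{equation}\label{eq:Cdyn}
\ddot Y+\gamma\dot Y=F(t,Y)+h(t),\qquad h(t)=m\,\E\dot Y(t).
\end{equation}
The field $F$ is bounded, continuous and odd in $y$. It commutes with the
orthogonal maps that fix $e_1$, so it sends the axis $\R e_1$ into itself.

For $\xi=(\xi_1,\xi_\perp)\in\R\times\R^{d-1}$, let
$\ell(\xi)=\xi_1-|\xi_\perp|$. For $d=1$ this is just $\xi$. The function
$\ell$ is concave and positively homogeneous, so $\ell$ of a sum or of an
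integral is at least the sum or the integral of $\ell$.

\begin{lemma}\label{lem:F}
There is $\eta>0$ such that, for $t\le T_0$ and $y,y+\xi\in B_\eta$ with
$\xi\neq0$,
\begin{align}
\ell\bigl(F(t,y+\xi)-F(t,y)\bigr)&\ge c(|y|+|\xi|)^{\alpha-1}\xi_1
&&\text{if }\ell(\xi)\ge0,\label{eq:F1}\\
|F(t,y+\xi)-F(t,y)|&\le C|y|^{\alpha-1}|\xi|
&&\text{if }0\ne y\in\R e_1.\label{eq:F2}
\end{align}
\end{lemma}

\begin{proof}
We take $\eta\le1/50$. The flow of \eqref{eq:Adyn} is bi-Lipschitz, with
Jacobian independent of $z$. So $g_t^A(z)\le C|z-z_*|^{\beta-2d}$, with a
matching lower bound in a fixed neighborhood of $z_*$. Here $z_*=(x_*,v_*)$
is the trajectory of $(2e_1,e_1)$, and $x_*\in\R e_1$ by symmetry.
Integrating in $v$ gives the same kind of bounds for $Sg_t^A$, with
$|x-x_*|^{\beta-d}$. Integrating over spheres about $y\in B_\eta$ gives them
for the density of $|X-y|$, with $|r-|x_*-y||^{\beta-1}$.

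Let $(X_b,V_b)$ and $(X_c,V_c)$ be independent with law $\nu_t$, and set
$G(y)=|X_c-y|-|X_b-y|$. Since $\nu_t$ has zero mean velocity and $G$ is
antisymmetric in $b,c$,
\[
F(t,y)=2m\,\E[V_b\one\{G(y)>0\}]=\frac m2\,\E[(V_b-V_c)\sgn G(y)].
\]

Pairs in the same group give a Lipschitz contribution. Indeed, let both
points be in $\mathcal A_+$. Then $|\nabla G|\le C|X_b-X_c|$ on $B_\eta$, so
a change of sign between $y$ and $y+\xi$ forces
$|G(y)|\le C|X_b-X_c||\xi|$. By symmetry we may assume
$|X_c-x_*|\le|X_b-x_*|$. Suppose $2^{-j-1}<|X_b-x_*|\le2^{-j}$. Given $X_c$,
the point $X_b$ must lie in a shell of width $C2^{-j}|\xi|$, hence in a set
of volume $C2^{-jd}|\xi|$ on which the density is at most $C2^{j(d-\beta)}$.
So a change of sign has probability at most
$C\sum_{j\ge0}2^{-j\beta}|\xi|\le C|\xi|$.

The remaining contribution is $\frac m4\E[(V_b-V_c)\sgn G(y)]$, where $b$ is
drawn from $\mathcal A_+$ and $c$ from $\mathcal A_-$. Put
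$G_*=|x_*+y|-|x_*-y|$. We convolve the bounds on the two distances and use
$2\beta<1$. This shows that the density of $G(y)$ at $s$ is at most
$C|s-G_*|^{\alpha-1}$, and at least $c|s-G_*|^{\alpha-1}$ when $|s-G_*|$ is
small.

On the axis, $G_*=2y_1$. A change of sign then has probability at most
\[
C\int_{-2|\xi|}^{2|\xi|}|s-2y_1|^{\alpha-1}\de s\le C|y|^{\alpha-1}|\xi|,
\]
which proves \eqref{eq:F2}.

Both $\nabla G$ and $V_b-V_c$ are within $1/10$ of $2e_1$. Hence
$\ell(V_b-V_c)\ge1$, and $G(y+\xi)\ge G(y)+\xi_1$ if $\ell(\xi)\ge0$. Since
$|G_*|\le2|y|$, the value of $\ell$ on the increment of this contribution is
at least
\[
\frac m2\,\PP(-\xi_1<G(y)<0)\ge c(|y|+|\xi|)^{\alpha-1}\xi_1 .
\]
For small $\eta$ this dominates the Lipschitz contribution, because
$|\xi|\le\sqrt2\,\xi_1$. This proves \eqref{eq:F1}.
\end{proof}

We record two consequences. First, let $0\ne y\in\R e_1$ and
$y,y+\xi\in B_{\eta/5}$. Write $\ell(\xi)^-=\max\{-\ell(\xi),0\}$. We go from
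$y$ to $y-\ell(\xi)^-e_1$ using \eqref{eq:F2}, and from there to $y+\xi$
using \eqref{eq:F1}. This gives
\begin{equation}\label{eq:F3}
\ell\bigl(F(t,y+\xi)-F(t,y)\bigr)\ge-C|y|^{\alpha-1}\ell(\xi)^- .
\end{equation}

Second, \eqref{eq:F1} and $F(t,0)=0$ give $\ell(F(t,y))\ge c\ell(y)^\alpha$
when $\ell(y)\ge0$. Let $Y$ solve the differential equation in
\eqref{eq:Cdyn} inside $B_\eta$, with $\ell(h)\ge0$, $\ell(Y(s))>0$ and
$\ell(\dot Y(s))\ge0$. By Duhamel's formula, $\phi=\ell(Y)$ stays positive
and satisfies $\phi(t)\ge\phi(s)+c\int_s^t(t-r)\phi(r)^\alpha\de r$. A
positive multiple of $(t-s)^k$ solves the corresponding integral equation
with zero initial value, and $\phi$ cannot have a first contact with it.
Thus, for $t\ge s$,
\begin{equation}\label{eq:escape}
\ell(Y(t))\ge c(t-s)^k,\qquad\ell(\dot Y(t))\ge c(t-s)^{k-1}.
\end{equation}

We can now define $g^C$. Let $t_n=4^{-n}$, with $n$ large. Solve
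$\ddot y+\gamma\dot y=F(t,y)$ on the axis, backward from the datum
$(\lambda e_1,0)$ at time $t_n$, where $\lambda>0$ is small. The first bound
in \eqref{eq:escape} also holds in reversed time, since the sign of $\gamma$
played no role. Letting $\lambda\to0$ along a subsequence, we obtain a
solution $y_n$ on the axis with
\begin{equation}\label{eq:yn}
y_n(t_n)=\dot y_n(t_n)=0,\qquad|y_n(t)|\ge c(t_n-t)^k\quad(0\le t\le t_n).
\end{equation}
Since $F$ is bounded, $|y_n|+|\dot y_n|\le Ct_n$. For $n\ge n_0$ set
\[
\varrho_n=t_n^{2k+5},\qquad
m_n=t_n^{k+3}\Big/\sum_{j\ge n_0}t_j^{k+3}\ \ge\ t_n^{k+3}.
\]
Let $U_n$ be the union of the two balls of radius $\varrho_n$ centered at
$\pm(y_n(0),\dot y_n(0))$, and define
\[
g^C=\sum_{n\ge n_0}m_n\frac{\one_{U_n}}{|U_n|}.
\]
We have $2d/p'<1/2$ and $\sum_nm_n\varrho_n^{-1/2}<\infty$, so $g^C\in L^p$.
Put $T_1=2t_{n_0}$. We take $n_0$ so large that $T_1\le T_0$, that $g^C$ has
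the support required above, and that all curves of speed at most $2$ starting
from its spatial support stay in $B_{\eta/5}$ until time $T_1$. One more
condition on $n_0$ appears in the next proof.

\begin{Proposition}\label{prop:cascade}
Let $0<\eps\le1/200$. Let $Y$ be a random solution of \eqref{eq:Cdyn} on
$[0,T_1]$, with $|\dot Y|\le2$, such that $(Y(0),\dot Y(0)-\eps e_1)$ has law
$g^C$. Then $h_1(t)\ge ct^{2k+2}$ on $[0,T_1]$, with $c$ independent of
$\eps$.
\end{Proposition}

\begin{proof}
\emph{Monotonicity.} Since $g^C$ is even, we can couple $Y$ with a copy
$\tilde Y$ so that their initial data are $z+(0,\eps e_1)$ and
$-z+(0,\eps e_1)$. As $F$ is odd, $P=Y+\tilde Y$ satisfies
\[
\ddot P+\gamma\dot P=F(t,Y)-F(t,Y-P)+2h,\qquad h=\frac m2\,\E\dot P,
\]
with $P(0)=0$ and $\dot P(0)=2\eps e_1$. Consider an initial interval on
which $\ell(h)\ge0$. As long as $\ell(\dot P)>0$ we have $\ell(P)\ge0$, and
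by \eqref{eq:F1} the derivative of $\e^{\gamma t}\dot P$ has $\ell\ge0$. So
$\e^{\gamma t}\ell(\dot P)\ge2\eps$ on the whole interval, and consequently
$\e^{\gamma t}\ell(h)\ge m\eps$ there. By continuity the interval extends to
$[0,T_1]$. Averaging the increments of $\e^{\gamma t}\dot P$, we also see that
\begin{equation}\label{eq:mono}
\e^{\gamma t}\ell(h(t))\ \text{ is nondecreasing and at least }m\eps .
\end{equation}

\emph{One step of the cascade.} Set $H_n=\ell(h(t_n/2))$, and note that
$t_{n-1}/2=2t_n$. We claim that, with constants $C_0,c_0$ independent of
$n\ge n_0$, of $n_0$ and of $\eps$,
\begin{equation}\label{eq:step}
t_n^2H_n\ge C_0\varrho_n\quad\Longrightarrow\quad H_{n-1}\ge c_0t_n^{2k+2}.
\end{equation}
Let $z\in U_n$, and let $\xi=Y\mp y_n$, with the sign given by the ball that
contains $z$. Then $\ell(\xi(0))$ and $\ell(\dot\xi(0))$ are at least
$-C\varrho_n$, and
\[
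\ddot\xi+\gamma\dot\xi=\Phi+h,\qquad\Phi=F(t,\pm y_n+\xi)-F(t,\pm y_n).
\]
Let $s_n=3t_n/4$. On $[0,s_n]$, \eqref{eq:F3} and \eqref{eq:yn} give
$\ell(\Phi)\ge-Ct_n^{-2}\ell(\xi)^-$. Since $\ell(h)\ge0$, Duhamel's formula
yields
\[
\ell(\xi(t))^-\le C\varrho_n+Ct_n^{-1}\int_0^t\ell(\xi(s))^-\de s .
\]
Hence $\ell(\xi)^-\le C\varrho_n$ and $\ell(\Phi)\ge-C\varrho_nt_n^{-2}$ on
$[0,s_n]$. By \eqref{eq:mono}, $\ell(h)\ge cH_n$ on $[t_n/2,s_n]$. Using
Duhamel's formula again,
\[
\min\bigl\{\ell(\xi(s_n)),\ t_n\ell(\dot\xi(s_n))\bigr\}
\ge ct_n^2H_n-C\varrho_n .
\]
This is positive if $C_0$ is large. By \eqref{eq:F1}, $\ell(\xi)$ and
$\ell(\dot\xi)$ then stay positive up to time $t_n$. At that time $\xi=Y$ and
$\dot\xi=\dot Y$, so \eqref{eq:escape} gives
$\ell(\dot Y(2t_n))\ge ct_n^{k-1}$. The same holds for $\tilde Y$, because
$U_n=-U_n$. All other pairs have $\ell(\dot P)\ge0$. Thus
$H_{n-1}\ge cm_nt_n^{k-1}$, which proves \eqref{eq:step}.

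\emph{Iteration.} We fix $n_0$ so large that
$c_0t_{n-1}^2t_n^{2k+2}\ge C_0t_{n-1}^{2k+5}$ for all $n>n_0$. Then the
conclusion of \eqref{eq:step} for $n$ implies its hypothesis for $n-1$. By
\eqref{eq:mono}, the hypothesis holds for all large $n$, depending on $\eps$.
It therefore holds for all $n\ge n_0$, and $\ell(h(2t_n))\ge c_0t_n^{2k+2}$.
The claim follows from \eqref{eq:mono} and $h_1\ge\ell(h)$.
\end{proof}

\begin{Theorem}\label{thm:fail}
Let $d\ge1$ and $1\le p<4d/(4d-1)$, and let $K$ be the nonincreasing
Lipschitz kernel defined above. There are a compactly supported probability
density $f_0\in L^p$, a time $T_1>0$, and two sequences of solutions of
\eqref{eq:agents} whose empirical measures $\mu_t^{j,\pm}$ satisfy
\[
\wass(f_0,\mu_0^{j,\pm})\to0,\qquad
\liminf_{j\to\infty}\Bigl(\pm\int v_1\de\mu_t^{j,\pm}\Bigr)>0
\quad\text{for all }t\in(0,T_1].
\]
The initial configurations can be taken outside any prescribed sets of
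Lebesgue measure zero.
\end{Theorem}

\begin{proof}
Let $f_0$ be given by \eqref{eq:datum}, and let $f_0^\eps$ be its
perturbation. Fix $\eps$ and let $N\to\infty$ along multiples of $9$. Place
$mN$ or $3mN$ agents in the support of each group, so that the five empirical
measures converge to the five densities. This can be done avoiding any null
set. Take any corresponding solutions.

The agents of $\mathcal B_+$ solve \eqref{eq:agents} by themselves, with
kernel $3mK(3mu)$. By Theorem \ref{thm:main}, their empirical measure tends
to $g_t^B$. By Lemma \ref{lem:force}, the force they exert on $\mathcal A_+$
converges at each time, uniformly over agents and orderings.

All phase-space paths are uniformly bounded and uniformly Lipschitz. So,
along a subsequence, the empirical measure of the paths of each group
converges weakly. We pass to the limit in the integral form of the equations,
by dominated convergence. The limit for $\mathcal A_+$ solves
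\eqref{eq:Adyn}, so its time marginals are $g_t^A$. In the same way
$\mathcal B_-$ and $\mathcal A_-$ tend to $\check g_t^B$ and $\check g_t^A$.
Lemma \ref{lem:force} now applies to the force exerted on $\mathcal C$,
because $S\nu_t$ is absolutely continuous. Hence the limit for $\mathcal C$
is the law of a random solution of \eqref{eq:Cdyn}.

In the limit the momenta of the four outer groups cancel. So
$\int v\de\mu_t^N\to h(t)$, uniformly on $[0,T_1]$. Take $\eps=1/j$. By
Proposition \ref{prop:cascade}, there is a solution with $N_j\ge j$ agents
such that
\[
\wass(f_0,\mu_0^{j,+})\le\frac2j,\qquad
\int v_1\de\mu_t^{j,+}\ge ct^{2k+2}-\frac1j\quad(t\le T_1).
\]
Both $f_0$ and the dynamics are invariant under $z\mapsto-z$, and we may
assume that the null sets are too. Reflection gives $\mu_t^{j,-}$.
\end{proof}

\section*{Appendix: Kernels of bounded variation}

Let $K\colon[0,1]\to[0,\infty)$ have finite total variation $\Var(K)$. This
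includes every monotone kernel, and in particular $K=\one_{[0,\theta]}$, for
which each agent follows its $\theta N$ nearest neighbors. Let
$f_0\in L^\infty$ be supported in $B_R\times B_R$. We show that
\emph{\eqref{eq:mf} has a unique bounded weak solution, and Theorem
\ref{thm:main}~ii) holds.} By \eqref{eq:PW}, so does \eqref{eq:old}.

In the setting of Lemma \ref{lem:force}, let $Sf$ be bounded and supported in
$B_{R(1+T)}$, and let $u'$ be uniform. Put $r=|X-x|$ and $r'=|X'-x'|$, and
let $u$ be the rank of $r$. Given $\theta\in(0,1)$, choose $s$ with
$\PP(r\le s)=\theta$, and set
\[
U=\{r\le s\},\qquad U'=\{u'\le\theta\},\qquad U''=\{r'\le s\}.
\]
Then $U=\{u\le\theta\}$ up to a null set. By the definition of rank,
$U''\subset U'$ if $\PP(U'')\le\theta$, and $U'\subset U''$ otherwise. So
$\PP(U'\triangle U'')=|\theta-\PP(U'')|\le\PP(U\triangle U'')$, and
\[
\PP(U\triangle U')\le2\PP(U\triangle U'')
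\le2\PP(|r-s|\le2\delta)+2\eps\le C\|Sf\|_\infty\delta+2\eps .
\]
Integrating in $\theta$ against $|\mathrm dK|$, we get
\[
\E|K(u)-K(u')|\le C\Var(K)\bigl(\|Sf\|_\infty\delta+\eps\bigr).
\]
Thus the last bound of Lemma \ref{lem:force} holds for uniform ranks, with
$\|Sf\|_\infty$ in place of $\Lambda(Sf)$.

For bounded solutions, all ranks in the proof of Theorem \ref{thm:wp} are
uniform. That proof applies with $\|Sg_t\|_\infty\le C$ in place of
\eqref{eq:S1}. Proposition \ref{prop:agents} does not use the continuity of
$K$. In the proof of Theorem \ref{thm:main}~\emph{ii)} we use the rank
\eqref{eq:unif}. This changes the acceleration by at most $2R\Var(K)/N$,
which is at most $C\prok(f_0,\mu_0^N)$ by \eqref{eq:lower}. The rest of that
proof is unchanged.

\end{document}
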